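# Exact sampling of all context-free structures in linear time at the Knuth–Yao entropy bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed weighted context-free grammar, we sample a structure of size exactly $n$, with exactly the right law, using $O(n)$ bit operations and at most $H+2+1/n$ random bits on average. Here $H$ is the entropy of the law. No irreducibility, aperiodicity or drift assumption is needed, and the time includes all precomputation depending on $n$. The order of the running time and the constant 2 are best possible. For uniform laws we also obtain unranking in average linear time. The same method samples words with prescribed letter counts over a fixed alphabet within the same bounds.

## 1. Introduction

Knuth and Yao [14] proved that an exact sampler for a law of entropy $H$ reads at least $H$ fair bits on average. They also proved that fewer than $H+2$ suffice if running time is ignored. A central aim of random generation is to approach this bound in linear time.

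### Previous results

**General grammars, in superlinear time.** The recursive method [11] uses $O(n\log n)$ operations on large integers after a precomputation. Its floating-point version, due to Denise and Zimmermann [6], has expected bit complexity $O(n^{1+\epsilon})$. Unranking [17] a uniform integer drawn optimally [16] uses fewer than $H+2$ bits, but needs arithmetic on integers of $\Theta(n)$ bits. Boltzmann samplers [9] typically need quadratic time to reach an exact size.

**Linear time, without optimal entropy.** Linear-time samplers are known, in various cost models, for regular languages [4], conditioned Galton–Watson trees [7] and *irreducible* context-free structures (Sportiello [18]). Leap generators [12] are linear, but in general only asymptotically uniform.

**Linear time and $(1+o(1))H$ bits.** This is known for particular families, including binary trees [2] and Motzkin and Schröder paths (Bacher [1]). In [1], drawing a random step is a primitive charged at its entropy. Recently, Bodini and Durand [5] obtained $(1+O(1/\log n))H$ fair bits for words with prescribed letter counts, with $O(n)$ bit operations over a fixed alphabet.

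Sportiello [18, §1] calls the combination of linear time and first-order optimal randomness the "ultimate goal" of exact sampling. He judges it "presently beyond reach" for irreducible context-free structures. We reach it for all context-free structures, with an additive loss of about two bits.

### Setting

A *weighted grammar* has finitely many nonterminals, a start symbol, and finitely many rules
$$A\to u\,B\,v\,C\,w\qquad\text{or}\qquad A\to u,$$
where $u,v,w$ are possibly empty output strings. Parallel rules are allowed. Each rule has a positive weight that is *polynomial-time computable*: it can be approximated within $2^{-k}$ in time polynomial in $k$. All positive algebraic numbers qualify.

The *size* of a derivation tree is its number of leaves, that is, of rules of the second kind. Its *weight* is the product of the weights of its rules, and its *yield* is the string it derives. Let $\mu_n$ be the law, proportional to weight, on the trees of size $n$ rooted at the start symbol. We only consider $n$ for which such trees exist.

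Every polynomial specification with finitely many objects of each size can be put in this form. One makes each atom a leaf, substitutes the finitely many objects of size zero, contracts unit rules, and binarizes. This preserves objects, sizes and weights. For an unambiguous grammar, $\mu_n$ is a law on words.

We use a RAM with words of $\Theta(\log n)$ bits. Its instructions are memory access, addition, subtraction, comparison, shifts, Boolean operations, and drawing at most one word of fair bits. Every bit drawn is counted. *Time* means the number of instructions.

Each instruction costs $O(\log n)$ bit operations, addresses included. Thus time $O(n/\log n)$ gives $O(n)$ bit operations, for example in the bit-RAM of [5]. Logarithms are in base 2.

### Results

**Theorem 1.** For every weighted grammar there is an algorithm that, given $n$, outputs the yield of a tree with law exactly $\mu_n$. Its expected time is $O(n/\log n)$, hence $O(n)$ bit operations. The expected number of fair bits it draws is at most
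$$H(\mu_n)+2+1/n.$$

For example, fix any finite set of weighted steps in $\mathbb Z_{>0}\times\mathbb Z$, with any drift. Its excursions, positive paths and bridges are recognized by deterministic pushdown automata, so they have unambiguous grammars. Theorem 1 therefore covers all the families of [1], for polynomial-time computable weights. It also covers negative drift, where anticipated rejection takes exponential time.

In the uniform case we can match the optimal sampler exactly.

**Theorem 2.** Suppose all weights are 1, and let $N$ be the number of trees of size $n$.

(a) There is a bijection from $\{0,\dots,N-1\}$ to these trees for which the yield can be computed in average time $O(n/\log n)$.

(b) Suppose we are also given the position of the first nonzero binary digit of $1/N$ and the next $O(\log n)$ digits. Then a uniform tree can be sampled in expected time $O(n/\log n)$, drawing a number $T$ of bits that satisfies
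$$\Pr(T>k)=\frac{2^k\bmod N}{2^k}\qquad\text{for every }k\ge0. \tag{1}$$

No exact sampler, however slow, improves on (1) for any $k$. Indeed, at most $\lfloor2^k/N\rfloor$ strings of $k$ bits can lead to a given output.

This also shows that the constant 2 in Theorem 1 is sharp. The language $\{a,b\}^+\cup c^+$ has $N=2^n+1$ and $H=n+o(1)$. Summing (1) over $k\le2n$ gives $\mathbb ET\ge n+2-o(1)$ for every exact sampler.

For fixed alphabets, our last result reduces the loss in [5] from $O(H/\log n)$ to $2+1/n$.

**Theorem 3.** Over a fixed alphabet, a uniform word of length $n$ with arbitrary prescribed letter counts can be sampled in expected time $O(n/\log n)$, with at most $H+2+1/n$ fair bits on average.

The grammar is fixed, and finitely many constants depending on it are built into the algorithm. The implied constants may be large. We make no claim about practical speed or about linear time on Turing machines.

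### Method

We use several known ideas:

- balanced decomposition of derivation trees, as in circuit depth reduction [19] and, for regular languages, in [4];
- approximate arithmetic with a rare exact fallback [6];
- tabulation of small cases;
- successive refinement of optimal sampling trees [14];
- recycling of unused randomness [5, 8, 16].

Two further ingredients make these work together. Section 2 orders the random choices so that bits drawn in advance are eventually used. Section 3 evaluates the distribution function of a balanced split in sublinear time, for an arbitrary grammar.

The notation $\tilde O$ hides powers of $\log n$. A *float* has a mantissa and an exponent of $O(\log n)$ bits. Multiplication, division and finding the leading bit take constant time on $O(\log n)$-bit integers: use schoolbook arithmetic with tables for digits of $\lfloor(\log n)/8\rfloor$ bits. These tables are built in time $\tilde O(\sqrt n)$.

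## 2. A sampler for balanced schemes

### 2.1 Schemes

Put $\Lambda=\lceil n^{1/8}\rceil$ and $\ell=\lfloor c\log n\rfloor$, for a constant $c>0$. We assume that $n$ is large until the end of this section.

A *piece* of size $m$ is a set of $2^{O(m+1)}$ objects with a probability law. Sampling from it starts with a *decision*: the choice of an *option* $s\in\{1,\dots,S\}$ with probability $p_s$, where $S\le n^3$. Write $F(s)=p_1+\dots+p_s$.

If $m\le\ell$, the options are the objects themselves. If $m>\ell$, each option of positive probability names at most three *child* pieces, whose sizes sum to $m$. The objects then correspond bijectively to such an option together with one object from each child. Given the option, the children are independent and have their own laws.

A *scheme* starts from $O(1)$ independent pieces of size at most $n$. Let $\mu$ be their joint law. A piece is *small* if its size is at most $\Lambda$, and *large* otherwise. The scheme is *balanced* if the following hold for every fixed $K$.

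- **(S1)** Every grandchild of a piece of size $m$ has size at most $m/2$.
- **(S2)** All possible small pieces have $O(\Lambda^3)$ options in total. They can be listed in time $\tilde O(\Lambda^3)$, with their children and with their probabilities to relative error $n^{-K}$.
- **(S3)** For a large piece of size $m$ and any $s$, time $\tilde O(mn^{-1/32})$ suffices to compute the children of $s$ and to compute $F(s)$ within $n^{-K}$.
- **(S4)** Each $p_s$ can be computed within $2^{-k}$ in time polynomial in $n$ and $k$.

**Proposition 4.** The decisions of a balanced scheme can be sampled exactly in expected time $O(n/\log n)$, with at most $H(\mu)+2+1/n$ fair bits on average.

We first count the pieces in a run. By (S1), a chain of descendants contains at most two pieces with size in $(\sigma,2\sigma]$. The sizes in an antichain sum to $O(n)$, so there are $O(n/\sigma)$ such pieces. Summing over dyadic ranges shows that every run has:

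- $O(n/\Lambda)$ large pieces, of total size $O(n\log n)$;
- $O(n/\log n)$ decisions, and in particular at most $n$.

### 2.2 Rounded distribution functions

Let $b=\lceil K\log n\rceil$ and $\varepsilon=2^{-b}$, where the constant $K$ is chosen below. For each piece we fix a nondecreasing function $g$ with values in $\varepsilon\mathbb Z$ such that
$$g(0)=0,\qquad g(S)=1,\qquad |g(s)-F(s)|\le\varepsilon.$$
To define $g$, bisect $[0,S]$ recursively. At each midpoint, take an estimate of $F$ in $\varepsilon\mathbb Z$ with error at most $\varepsilon$. Clip it to lie between the values of $g$ at the two endpoints. Since $F$ is monotone, clipping preserves the error bound.

For $\xi\in[0,1)$, let $\mathrm{Locate}(\xi)$ be the unique $s$ with $g(s-1)\le\xi<g(s)$. It depends only on $\lfloor\xi/\varepsilon\rfloor$. For a large piece, bisection evaluates $g$ and Locate in time $\tilde O(mn^{-1/32})$.

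For a small piece, before defining $g$, move an option of largest estimated probability to position 1. Then $p_s\le2/3$ for all $s>1$.

We tabulate $g$ for small pieces and store the keys $g(s)/\varepsilon$ in a trie with digits of $\lceil\log\Lambda\rceil$ bits. For each possible next digit, a node stores a child pointer, if there is one, and the number of keys preceding the extended prefix. The trie has constant depth, so Locate takes constant time. All tries are built in time $\tilde O(\Lambda^4)=\tilde O(\sqrt n)$.

### 2.3 One decision

The algorithm takes bits from a *stream*, and may push bits back onto its front. Fresh bits are drawn only when no pushed-back bits remain. The *net count* is the number of bits taken minus the number pushed back. The number of fresh bits drawn is therefore the running maximum of the net count.

The state is a triple of integers $(W,e,j)$. Here $2^b\le W<2^{b+1}$, and the *pointer* $j$ is the position of a binary digit 1 of $W$. Initially the state is $(2^b,b,b)$.

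The *history* is the sequence of options chosen so far. A decision may also *fail*, as described below. Until a failure we maintain this invariant:

> **(I)** The history determines $W$ and $e$. For each position $j$ of a digit 1 of $W$, the probability of reaching this history without failure and with pointer $j$ is $2^{j-e}$. On this event the net count is $e-j$, and the stream is conditionally a sequence of independent fair bits.

Thus the history is reached without failure with probability $P=W2^{-e}$, and
$$\log(1/P)\le e-j\le e<\log(1/P)+b+1. \tag{2}$$

For the next decision, put
$$c_s=\lceil Wg(s)\rceil,\qquad W_s=\max(0,\ c_s-c_{s-1}-5).$$
Since $W\varepsilon<2$, we have $-2<c_s-WF(s)<3$. Hence
$$Wp_s-10\le W_s\le Wp_s. \tag{3}$$

We give two procedures. Each either fails or returns a pair $(s,j')$, where $j'$ is the position of a digit 1 of $W_s$. Jointly with the history, each such pair has probability $2^{j'-e}$, net count $e-j'$, and a fair stream.

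We then set $(W,e,j)\leftarrow(2^kW_s,\ e+k,\ j'+k)$, where $k\ge0$ brings $2^kW_s$ into $[2^b,2^{b+1})$. This restores (I) and multiplies $P$ by $W_s/W\le p_s$.

**Eager procedure.** Form the integer $x$ that agrees with $W$ above position $j$, has a 0 at position $j$, and has $j$ stream bits below it. Each integer of $[0,W)$ arises from exactly one pointer. By (I), each has probability $2^{-e}$ jointly with the history. The net count is now $e$.

Let $s=\mathrm{Locate}(x/W)$, so that $c_{s-1}\le x<c_s$. Put $x'=x-c_{s-1}$, and fail if $x'\ge W_s$.

Otherwise let $j'$ be the highest position at which $x'$ and $W_s$ differ. Push back the $j'$ lowest bits of $x'$. Given the history, $s$ and $j'$, these bits are uniform and independent of the rest of the stream. This proves the required properties. On a small piece the procedure takes constant time.

**Lazy procedure.** We first describe a binary *split* of an integer $V=V_0+V_1$ that carries a pointer $j$.

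Perform the binary addition of $V_0$ and $V_1$, regarding each digit 1 at position $i$ as a leaf of height $i$. If column $i$ contains at least two items, counting the incoming carry, join the first two under a node of height $i+1$. That node is the outgoing carry. We obtain a forest whose roots are the digits 1 of $V$.

Start at the root of height $j$ and descend using stream bits. A leaf of height $j'$ below this root is reached with probability $2^{j'-j}$, after exactly $j-j'$ bits. It selects one of $V_0,V_1$ and a pointer into it. Each leaf lies below exactly one root, so the probabilities and net counts keep the form stated in (I).

The carries are the digits of $V\oplus V_0\oplus V_1$. A split therefore takes constant time, plus constant time per bit taken.

To make a decision, give a range of options $(u,v]$ the integer $c_v-c_u$. Start from $(0,S]$, whose integer is $W$. First split off option 1, and then bisect, until a single option $s$ remains. Finally split $c_s-c_{s-1}$ into $W_s$ and the remainder, and fail if the remainder is selected.

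This uses $O(1)$ splits if $s=1$ and $O(\log n)$ splits otherwise. It never pushes bits back.

**Failure.** After a failure, choose option $s$ with probability
$$\frac{Wp_s-W_s}{W-\sum_tW_t}.$$
This is a probability law by (3). Then make all remaining decisions with their exact laws. All these choices use fresh bits.

Given the history and no earlier failure, option $s$ has total probability $W_s/W+(Wp_s-W_s)/W=p_s$. So **the output has law exactly $\mu$**, for any order of the decisions that depends only on the history.

We make the exact choices by inversion. For $k=1,2,\dots$, reveal $k$ bits of a uniform real and compute the cumulative probabilities within $2^{-k}$, until the option is certain. Stage $k$ is inconclusive with probability $O(S2^{-k})$.

By (S4), and because $b\le n$ for large $n$, a run conditioned on failure has expected time and bit consumption at most $n^{c_0}$. The exponent $c_0$ does not depend on $K$. By (3), the probability of any failure is
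$$\delta\le n\cdot10S\varepsilon\le10n^{4-K}.$$
We take $K=c_0+6$. Runs with a failure then contribute at most $10n^{-2}$ to each expectation.

### 2.4 The order of the decisions

Eager decisions are fast, but they draw bits in advance. To use those bits, we postpone some pieces that are certain to consume randomness.

The largest probability $\pi$ of an object in a piece satisfies $\pi=\max_s p_s\prod\pi(\text{child})$. Using (S2), estimate $\pi$ within $1/(4\Lambda)$ for all small pieces, by dynamic programming. Compare the estimates with $1-3/(2\Lambda)$. This labels each small piece *rich* or *poor*, so that
$$\text{rich}\Rightarrow\pi\le1-1/\Lambda,\qquad\text{poor}\Rightarrow\pi\ge1-2/\Lambda.$$
A poor piece has entropy at most $1+(2/\Lambda)\cdot O(\Lambda)=O(1)$.

Put $r=\Lambda(b+1)$. The algorithm has four phases.

1. Make the decisions of all large pieces lazily. This leaves $O(n/\Lambda)$ small pieces.
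2. Sample the poor ones completely, with all their descendants, lazily.
3. Sample all but $r$ of the rich ones completely, eagerly. Skip this phase if there are at most $r$.
4. Sample the remaining rich ones completely, lazily.

### 2.5 Number of random bits

Consider a run without failure and with outcome $t$. Let $q(t)$ be its final value of $P$. Then $q(t)\le\mu(t)$. With $q(t)=0$ for outcomes that need a failure, we have $\sum_tq(t)=1-\delta$.

*In such a run, the number of fresh bits equals the final net count.* The net count is nondecreasing in the lazy phases, so only Phase 3 needs attention. At any decision of that phase, the $r$ rich pieces of Phase 4 are still to be sampled. Therefore
$$q(t)\le P(1-1/\Lambda)^r\le P\,2^{-b-1}.$$
By (2), the net count during this decision is at most
$$e<\log(1/P)+b+1\le\log(1/q(t)).$$
By (2) again, the last quantity is at most the final net count. This proves the claim.

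Let $d$ be the final net count. By (I), each possible value of $d$ occurs, jointly with outcome $t$ and no failure, with probability $2^{-d}$. Writing $q=q(t)$, we get
$$\mathbb E[d;\ t,\text{ no failure}]\le\sum_{k\ge0}\min(q,2^{-k})\le q\bigl(\log(1/q)+2\bigr).$$
For the last inequality, put $\theta=\lceil\log(1/q)\rceil-\log(1/q)$. The sum equals $q(\log(1/q)+\theta+2^{1-\theta})$, and $\theta+2^{1-\theta}\le2$ on $[0,1]$.

Using $q\le\mu$ and $\ln y\le y-1$, we also have
$$\sum_tq\log\frac1q=\sum_tq\log\frac1\mu+\sum_tq\log\frac\mu q\le H(\mu)+\frac{\delta}{\ln2}.$$
The expected number of fresh bits is therefore at most $H(\mu)+2+O(n^{-2})$.

### 2.6 Time

The setup takes time $\tilde O(\sqrt n)$. Phase 1 takes $\tilde O(n^{31/32})$, by (S3) and the bound on the total size of large pieces. Phase 3 takes constant time per decision, hence $O(n/\log n)$. Phase 4 takes $\tilde O(r\Lambda)=\tilde O(n^{1/4})$.

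Consider a successful decision in Phase 2. Since $W_s\ge1$, (3) gives $Wp_s\le11W_s$. So the decision increases $\log(1/P)$ by at most $\log(1/p_s)+4$. By (2), the phase takes at most $O(b)+\sum(\log(1/p_s)+4)$ bits.

Since $p_s\le2/3$ for $s>1$, the decision uses $O(1+\log n\cdot\log(1/p_s))$ splits.

The expectation of $\sum\log(1/p_s)$ over the decisions inside one poor piece is the entropy of that piece, which is $O(1)$. The expected time of Phase 2 is thus
$$O\bigl(n/\log n+(n/\Lambda)\log n\bigr)=O(n/\log n).$$

For each of the finitely many small values of $n$, treat the whole object as one lazy decision, with $b$ a sufficiently large constant. The bound of §2.5 applies, with an error term that tends to zero as $b$ grows. This proves Proposition 4. ∎

## 3. Every grammar gives a balanced scheme

### 3.1 The decomposition

A *context* of type $(A,B)$ is a derivation tree rooted at $A$ with one unexpanded leaf, the *hole*, labelled $B$. The hole contributes neither size nor weight. A *type* $X$ is either a nonterminal, for trees, or a pair of nonterminals, for contexts.

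Let $Z_X(m)$ be the total weight of the objects of type $X$ and size $m$. These objects, with law proportional to weight, form a piece. There are $2^{O(m+1)}$ of them.

**Trees of size $m\ge2$.** The nodes whose subtree has size greater than $m/2$ form a path from the root. Cut at the last node of this path. This gives a binary rule, a context of size $i<m/2$, and two trees of sizes $j,k\le m/2$.

**Contexts of size $m\ge1$.** Walk from the root to the hole, adding up the sizes of the trees that hang off the path. Cut at the node where the sum first exceeds $m/2$. This gives a binary rule, the side on which the hole lies, an upper context of size $i\le m/2$, a hanging tree of size $j$, and a lower context of size $k<m/2$.

In both cases $i+j+k=m$. Conversely, any parts with compatible types and these size constraints glue to an object whose cut returns those parts. Hence
$$Z_X(m)=\sum_\kappa w_\kappa\sum_{\substack{i+j+k=m\\ i\in I_1,\ j\in I_2,\ k\in I_3}}Z_{X_\kappa}(i)\,Z_{Y_\kappa}(j)\,Z_{Y'_\kappa}(k). \tag{4}$$
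Here $\kappa$ ranges over a fixed finite set, $w_\kappa$ is a rule weight, and $I_1,I_2,I_3$ are intervals.

The options are the triples $(\kappa,i,j)$ with $0\le i,j\le m$, in lexicographic order. Their probabilities are the terms of (4) divided by $Z_X(m)$, and invalid triples have probability zero.

Only the tree child of a context can have more than half the size of its parent, and that child's own children have at most half its size. This proves (S1). The main task is (S3).

### 3.2 The counting sequences

We use the asymptotic expansion of algebraic coefficients [10, Theorem VII.8], in the following form.

Let $f=\sum f_mz^m$ be algebraic, analytic at 0, and not a polynomial. Let $1/\lambda$ be its radius of convergence, which is finite. For every $Q$ there is a finite expansion
$$f_m=\sum_ta_t\,\nu_t^m\,m^{\gamma_t}+O(\lambda^mm^{-Q}),\qquad|\nu_t|=\lambda,\quad\gamma_t\in\mathbb Q. \tag{5}$$
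The pairs $(\nu_t,\gamma_t)$ are distinct and the $a_t$ are nonzero. The sum is nonempty when $Q$ is large. The $\nu_t$ are reciprocals of dominant singularities. Each $a_t$ is a finite rational combination of Puiseux coefficients divided by values of $\Gamma$ at rational points.

To turn (5) into a relative approximation, we must rule out cancellation. Banderier and Drmota [3] give finer asymptotic results for positive systems. We prove directly what we need.

**Lemma 5.** There is an integer $M$ such that, for each type $X$ and each residue class modulo $M$, one of the following holds for all large $m$ in the class.

(i) $Z_X(m)=0$.

(ii) For every $Q$, $Z_X(m)$ has an expansion (5) with polynomial-time computable constants. Moreover $Z_X(m)\ge\lambda^mm^{-C}$ for a constant $C$.

*Proof.* **Pumping.** Label each node by its nonterminal and by whether its subtree contains the hole. Let $L$ be 2 raised to the number of labels, and put $M=(2L)!$.

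A sufficiently large object has a subtree with between $L+1$ and $2L$ leaves, counting the hole. Some branch of that subtree repeats a label. The part between the two occurrences is a context of some type $(A,A)$ and size $d\in[1,2L]$. It does not contain the original hole.

Insert $M/d$ further copies of this context. The size increases by $M$, and the weight is multiplied by at least a positive constant. The original object can be recovered from the new one by specifying two nodes. Therefore, for some $c'>0$ and all large $m$,
$$Z_X(m+M)\ge c'm^{-2}Z_X(m). \tag{6}$$

**Algebraicity.** Let $\mathbb K$ be the field generated by the weights. The generating functions of trees solve a polynomial system $\mathbf T=\Phi(z,\mathbf T)$ over $\mathbb K$. Put $J(z)=\partial_{\mathbf T}\Phi(z,\mathbf T(z))$. Since $J(0)=0$, the matrix $I-J$ is invertible. The solution is thus nonsingular, and hence algebraic over $\mathbb K(z)$. The generating functions of contexts are the entries of $(I-J)^{-1}$.

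Let $f$ be the part of $\sum Z_X(m)z^m$ supported on the given residue class. It is algebraic over $\overline{\mathbb K}(z)$, by averaging over $M$-th roots of unity. If it is a polynomial, (i) holds.

Otherwise (5) applies, and the singularities and Puiseux coefficients are algebraic over $\mathbb K$. The polynomial-time computable reals form a real closed field [15], and they include the finite values of $\Gamma$ at rationals. So the constants in (5) are polynomial-time computable.

**Lower bound.** The terms of (5) with the largest exponent give
$$f_m=\lambda^mm^\gamma\Bigl(\sum_{t=1}^pa_t\omega_t^m+o(1)\Bigr),$$
where the $\omega_t$ are distinct and have modulus 1.

The vector $(\sum_ta_t\omega_t^{m-u})_{0\le u<p}$ is the image of $(a_t\omega_t^m)_t$ under a fixed invertible Vandermonde matrix. Its norm is therefore bounded below. So for every large $m$ there is $m'\in(m-p,m]$ with $f_{m'}\ge c''\lambda^mm^\gamma$, where $c''>0$ is constant.

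This $m'$ lies in the residue class, because $f_{m'}\ne0$. If $m$ also lies in the class, at most $p$ applications of (6) give the lower bound in (ii). ∎

Put $\Delta=\lceil n^{1/32}\rceil$. A *cell* is the intersection of an integer interval with a residue class modulo $M$.

**Lemma 6.** Fix $K'$. The set $\{0,\dots,n\}$ can be partitioned into $\tilde O(\Delta)$ cells such that, for each type $X$ and each cell, there is a sum of $O(1)$ terms satisfying
$$\Bigl|Z_X(m)-\sum d\,\nu^mm^a\Bigr|\le n^{-K'}Z_X(m),\qquad\sum|d|\,|\nu|^mm^a\le n^{O(1)}Z_X(m) \tag{7}$$
throughout the cell. The bases $\nu$ lie in a fixed finite set, and the exponents $a$ are bounded nonnegative integers. For any fixed $K''$, all coefficients $d$ can be computed to relative error $n^{-K''}$ in time $\tilde O(\Delta^2)$.

*Proof.* Each $m<\Delta$ is a cell by itself, with the single term $d=Z_X(m)$, $\nu=1$, $a=0$. Compute these values with floats, using the convolution recurrences obtained by removing the root. These use only additions and multiplications of nonnegative numbers. The relative error at size $m$ is $O(m^2)$ times the rounding unit.

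Cover $[\Delta,n]$ by $O(\Delta\log n)$ consecutive integer intervals $[u,u+\lfloor u/\Delta\rfloor]$, truncating the last. Split each by residue modulo $M$. In case (i) of Lemma 5, use the empty sum.

In case (ii), the remainder in (5) is $O(\Delta^{C-Q})Z_X(m)$. This is small enough for a large constant $Q$. In each term of (5), substitute
$$m^\gamma=u^\gamma\sum_{a<a_0}\binom\gamma a\Bigl(\frac mu-1\Bigr)^a+O(u^\gamma\Delta^{-a_0}).$$
By the lower bound in Lemma 5, the resulting relative error is $O(n^{C+|\gamma|}\Delta^{-a_0})$. This is small enough for a large constant $a_0$.

Expand in powers of $m$, without collecting terms. Each term has modulus $O(\lambda^mu^\gamma)$, which gives the second bound in (7). Each coefficient is a fixed polynomial-time computable constant times a rational power of $u$, so it can be computed in time $\tilde O(1)$. ∎

### 3.3 Sums in sublinear time

**Lemma 7.** For any three types, any three intervals and any $m\le n$, the inner sum in (4) can be computed to relative error $O(n^{-K'})$ in time $\tilde O(\Delta^3)$.

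*Proof.* Split each interval into cells and substitute (7). The original terms are nonnegative, so this changes the sum by a relative error $O(n^{-K'})$. It remains to evaluate $\tilde O(\Delta^3)$ sums
$$\sum_{\substack{i+j+k=m\\ i\in E_1,\ j\in E_2,\ k\in E_3}}\nu_1^i\nu_2^j\nu_3^k\;i^{a_1}j^{a_2}k^{a_3}, \tag{8}$$
where $E_1,E_2,E_3$ are cells.

We choose the binary digits of $i,j,k$ from the least significant upward. After $t$ digits, consider the triples in $[0,2^t)^3$ with $i+j+k\equiv m\pmod{2^t}$. The *state* of such a triple consists of:

- the carry $\lfloor(i+j+k)/2^t\rfloor$;
- the residues of $i,j,k$ modulo $M$;
- the comparisons of $i,j,k$ with the lowest $t$ digits of the endpoints of their cells.

There are $O(1)$ states. The state and the three next digits determine whether the congruence persists and, if it does, the next state.

For each state and each triple of exponents up to the fixed bound, store the sum of the summand of (8) over the triples in that state. Appending a digit $\eta\in\{0,1\}$ updates these sums through
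$$\nu^{i+\eta2^t}(i+\eta2^t)^a=\nu^{\eta2^t}\sum_{a'\le a}\binom a{a'}(\eta2^t)^{a-a'}\,\nu^ii^{a'}.$$
The powers $\nu^{2^t}$ are obtained by squaring. After $\lfloor\log n\rfloor+1$ digits, add up the states with carry zero and with the right residues and comparisons. This evaluates (8) in $O(\log n)$ arithmetic operations.

We use complex floats with rounding unit $n^{-K''}$. The computation has only additions and multiplications. In its formal expansion, each monomial acquires $n^{O(1)}$ rounding factors.

The total rounding error is therefore at most $n^{O(1)-K''}$ times the result of the same computation on absolute values. By (7), that result is at most $n^{O(1)}$ times the true sum. A large constant $K''$ completes the proof. ∎

### 3.4 Proof of Theorem 1

An initial segment of the options in lexicographic order is a union of $O(1)$ sets of the form treated in Lemma 7. Thus $F(s)$ is a ratio of two nonnegative combinations of $O(1)$ such sums. We can compute it within $n^{-K}$ in time $\tilde O(n^{3/32})$. For $m>\Lambda$ this is $\tilde O(mn^{-1/32})$, which proves (S3).

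Choose $c$ so small that there are at most $\Lambda^2$ objects of size at most $\ell$. List them with their weights and yields. For $\ell<m\le\Lambda$ there are $O(m^2)$ options. Their probabilities follow from the root recurrences in floating point. This proves (S2). The same recurrences at higher precision prove (S4).

Proposition 4 now supplies the decisions, and it remains to write the yield. The yield of a context is a pair of strings, one on each side of the hole. Represent each string as a linked list of chunks of $O(1)$ words.

An object of size at most $\ell$ contributes at most two tabulated chunks. Every other decision needs $O(1)$ list concatenations and constant strings. Assembling and packing the output therefore takes time $O(n/\log n)$. ∎

## 4. Unranking and the exact optimum

We prove Theorem 2. Bounded values of $n$ are handled by exact arithmetic, so assume that $n$ is large.

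### Part (a)

Process the pieces of Section 3 in depth-first order. Let $R$ be the number of ways to complete the current history. We maintain an integer $x\in[0,R)$, initially the input rank.

Option $s$ has $Rp_s$ completions, and we assign it the integer interval
$$Q_s=[RF(s-1),RF(s)).$$
Ordinary unranking subtracts the left endpoint of the interval containing $x$. We use a different bijection from $Q_s$ to $[0,|Q_s|)$, which usually changes only the leading digits of $x$.

Maintain a float $\tilde R$, determined by the history, with $|\tilde R-R|\le\varepsilon R$. To do so, start from an approximation of $N$ and multiply by approximations of the chosen $p_s$, all with relative error $\varepsilon/n^2$. Lemma 6 and the tables supply these. Put $\theta_s=\tilde Rg(s)$. Then
$$|\theta_s-RF(s)|\le2\varepsilon R\le3\varepsilon\tilde R.$$

**Case $\varepsilon\tilde R\le1/8$.** All numbers have $O(\log n)$ bits, and $RF(s)$ is the integer nearest to $\theta_s$. The interval containing $x$ has index $s=\mathrm{Locate}((x+\frac12)/\tilde R)$. Subtract its left endpoint from $x$.

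**Case $\varepsilon\tilde R>1/8$.** Let $h$ be the power of two in $[8\varepsilon\tilde R,16\varepsilon\tilde R)$, and put
$$\alpha_s=h\lceil\theta_{s-1}/h\rceil+h,\qquad\beta_s=h\lfloor\theta_s/h\rfloor-h.$$
The possibly empty interval $[\alpha_s,\beta_s)$ lies in both $Q_s$ and $[\theta_{s-1},\theta_s)$. It omits at most $5h$ elements of $Q_s$. For $x\in Q_s$, choose option $s$ and set
$$x\leftarrow(x-\alpha_s)\bmod|Q_s|. \tag{9}$$
This is a bijection from $Q_s$ to $[0,|Q_s|)$.

To evaluate (9), put $\bar x=h\lfloor x/h\rfloor$. If $\bar x<\tilde R$, compute $s=\mathrm{Locate}(\bar x/\tilde R)$ and test whether $\bar x\in[\alpha_s,\beta_s)$. The endpoints are multiples of $h$, so the test succeeds exactly when $x$ lies in one of these inner intervals.

In that case no reduction is needed in (9). Only the $O(\log n)$ bits of $\lfloor x/h\rfloor$ are read or changed. In all other cases, evaluate (9) by exact integer arithmetic. This takes polynomial time, with an exponent independent of $K$.

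Every step is a bijection, and at the end $R=1$. The composition is therefore a bijection from ranks to trees.

For a uniform input, $x$ is uniform given the history. A step then needs exact arithmetic with probability at most $5hS/R=O(n^3\varepsilon)$. For large $K$, these steps contribute $o(1)$ to the average time. The other steps and the output take time $O(n/\log n)$, as before. ∎

### Part (b)

We apply the same device to the optimal generator of uniform integers [14, 16].

Digit $k$ of $1/N$ is $\lfloor2^k/N\rfloor\bmod2$. The first nonzero digit has position $k_0=\lceil\log N\rceil$. Suppose the digits are given up to position $k_0+b$. From an approximation $\tilde N$ of relative error $\varepsilon$, compute
$$N^-=\lceil(1-2\varepsilon)\tilde N\rceil,\qquad N^+=\lfloor(1+2\varepsilon)\tilde N\rfloor.$$
Then $N^-\le N\le N^+$ and $N^+-N^-\le5\varepsilon N$.

Draw $k_0$ bits to form an integer $y$. At stage $k\ge k_0$, the integer $y$ is uniform on $[0,v)$, where
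$$v=2^k-2N\lfloor2^{k-1}/N\rfloor<2N.$$
We have $v\ge N$ exactly when digit $k$ is 1. In that case:

- if $y<N$, stop and unrank $y$ by part (a);
- otherwise, replace $y$ by $(y-N^+)\bmod(v-N)$, which maps $[N,v)$ bijectively to $[0,v-N)$.

If the algorithm has not stopped, it appends a fresh bit to $y$ and goes to stage $k+1$. The rank it returns is uniform. Exactly $2^k\bmod N$ strings of length $k$ remain undecided, which proves (1).

If $y<N^-$, we know that $y<N$. If $y\ge N^+$, we know that $y\ge N$ and that no reduction is needed. So we need the exact values of $N$ and $v$ only if $y\in[N^-,N^+)$ at some stage, or if we pass stage $k_0+b$. This has probability at most
$$\sum_{k\ge k_0}5\varepsilon N2^{-k}+N2^{-k_0-b}\le11\varepsilon.$$
In that event we compute them in polynomial time, at negligible expected cost.

The expected number of stages is $O(1)$, and each ordinary stage takes time $O(n/\log n)$. ∎

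The extra input in (b) depends only on $n$. The algorithm can certify it by itself, using Lemma 6 at higher precision, unless digits $k_0+b+1,\dots,k_0+2b$ of $1/N$ are all equal. Theorem 1 needs no such input.

## 5. Prescribed letter counts

We prove Theorem 3. For two letters, let the piece $(m,k)$ be the uniform law on binary words of length $m$ with $k$ ones. Its option is the number of ones in the first $\lfloor m/2\rfloor$ positions, and its children are the two halves.

Conditions (S1) and (S4) are immediate. There are $O(\Lambda^2)$ small pieces, each with $O(\Lambda)$ options if $c$ is small. Pascal's triangle in floating point then gives (S2).

The option has a hypergeometric law. By Hoeffding's inequality for sampling without replacement [13], it differs from its mean by more than $\sqrt m\log n$ with probability at most $2\exp(-2\log^2n)$.

Inside this window, consecutive nonzero probabilities have explicit rational ratios. Compute them with floats up to a common factor, and normalize by their sum. This gives any $F(s)$ within $n^{-K}$ in time $\tilde O(\sqrt m)$. Since $\sqrt m\le mn^{-1/16}$ for $m>\Lambda$, condition (S3) holds.

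For a general fixed alphabet, order the letters. For each letter $a$ but the last, record the positions of $a$ within the subword formed by the letters $\ge a$. This is a bijection onto a product of $O(1)$ sets of binary words with prescribed counts. Apply Proposition 4 once, with these sets as the initial pieces.

Finally, rebuild the subwords from the last letter to the first. Each merge processes $\Theta(\log n)$ positions per lookup in a table of size $O(\sqrt n)$. The total time is $O(n/\log n)$. ∎

## References

1. A. Bacher, *Improving the Florentine algorithms: recovering algorithms for Motzkin and Schröder paths*, arXiv:1802.06030 (2018).
2. A. Bacher, O. Bodini, A. Jacquot, *Efficient random sampling of binary and unary-binary trees via holonomic equations*, Theoret. Comput. Sci. 695 (2017).
3. C. Banderier, M. Drmota, *Formulae and asymptotics for coefficients of algebraic functions*, Combin. Probab. Comput. 24 (2015).
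4. O. Bernardi, O. Giménez, *A linear algorithm for the random sampling from regular languages*, Algorithmica 62 (2012).
5. O. Bodini, F. Durand, *First-order entropic sampling of words with prescribed letter counts in linear time*, arXiv:2611.30332 (2026).
6. A. Denise, P. Zimmermann, *Uniform random generation of decomposable structures using floating-point arithmetic*, Theoret. Comput. Sci. 218 (1999).
7. L. Devroye, *Simulating size-constrained Galton–Watson trees*, SIAM J. Comput. 41 (2012).
8. T. Draper, F. Saad, *Efficient online random sampling via randomness recycling*, SODA 2026; arXiv:2505.18879.
9. P. Duchon, P. Flajolet, G. Louchard, G. Schaeffer, *Boltzmann samplers for the random generation of combinatorial structures*, Combin. Probab. Comput. 13 (2004).
10. P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
11. P. Flajolet, P. Zimmermann, B. Van Cutsem, *A calculus for the random generation of labelled combinatorial structures*, Theoret. Comput. Sci. 132 (1994).
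12. É. Fusy, C. Pivoteau, *Leap generators for composition schemes*, arXiv:2605.06471 (2026).
13. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963).
14. D. Knuth, A. Yao, *The complexity of nonuniform random number generation*, in *Algorithms and Complexity*, Academic Press, 1976.
15. K.-I. Ko, H. Friedman, *Computational complexity of real functions*, Theoret. Comput. Sci. 20 (1982).
16. J. Lumbroso, *Optimal discrete uniform generation from coin flips, and applications*, arXiv:1304.1916 (2013).
17. C. Martínez, X. Molinero, *A generic approach for the unranking of labeled combinatorial classes*, Random Structures Algorithms 19 (2001).
18. A. Sportiello, *Boltzmann sampling of irreducible context-free structures in linear time*, arXiv:2105.12881 (2021).
19. L. Valiant, S. Skyum, S. Berkowitz, C. Rackoff, *Fast parallel computation of polynomials using few processors*, SIAM J. Comput. 12 (1983).
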